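\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Diffusion in an a priori unstable Hamiltonian system:\\ An elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Delshams and Huguet on diffusing orbits in a periodically perturbed pendulum--rotor system. It uses the contraction principle, the Poincar\'e recurrence theorem and the Poincar\'e--Miranda theorem in dimension three. It needs no KAM theory, no theory of normally hyperbolic manifolds or scattering maps, and no inclination or shadowing lemma. The proof also removes the restriction on the ratio of the two leading harmonics, and applies to any bounded interval of actions.
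\end{abstract}

\section{Introduction}

The purpose of this paper is to prove by elementary means the main result of \cite{DH11}: for an explicit class of \emph{a priori} unstable Hamiltonians with $2+1/2$ degrees of freedom, every small enough value of the perturbation parameter $\eps>0$ gives trajectories whose action crosses a prescribed interval.

This kind of instability was discovered by Arnold \cite{Arnold64}. In his example an invariant cylinder is filled with whiskered tori, and the diffusing orbits follow a chain of heteroclinic connections between them. For the systems of \cite{DH11}, resonances open gaps of width up to $\sqrt\eps$ in the family of tori, whereas one homoclinic excursion changes the action by only $\ocal(\eps)$. This \emph{large gap problem} was overcome in \cite{CY04,Tre04,DLS06,DH09}, among other works. The proof in \cite{DH11} follows \cite{DLS06,DH09}. It fills the gaps with secondary tori, obtained by averaging and KAM theory, and connects the tori by the \emph{scattering map} \cite{DLS08}. For perturbations with only two harmonics, Delshams and Schaefer \cite{DS17,DS18} extended this analysis to all ratios of the two coefficients.

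An important simplification is due to Gidea, de la Llave and Seara \cite{GLS20}, who showed that Poincar\'e recurrence can replace the study of the tori; see also \cite{GT17}. Building on it, Delshams and Zhang \cite{DZ24} obtained diffusion across any interval over which the Melnikov potential has a non-degenerate local minimum, by climbing an ``ascending ladder'' of short pieces of scattering orbits. This is the closest work to ours, and it gives the shortest route that we know to results like that of \cite{DH11}. It takes from earlier papers the existence of transverse homoclinic manifolds, the construction and first order expansion of the scattering map, and a shadowing lemma. These rest in turn on the smooth invariant foliations of a normally hyperbolic manifold. It also uses invariant circles to confine the dynamics on the cylinder.

We keep the recurrence idea of \cite{GLS20} and the ladder of \cite{DZ24}, and dispense with all the results just listed. No pseudo-orbit is built and then shadowed. We work instead with one open subset of the cylinder, formed by the points to which a true trajectory coming from low actions is asymptotic, and we show directly that it contains points of higher and higher action. Two observations make this short.
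\begin{itemize}
\item One contraction lemma, used forwards and then backwards in time, gives trajectories that approach the cylinder and then leave it \emph{at a time of our choice}. The same lemma gives the trajectories on which we want to land.
\item To join the former to the latter we only have to follow the separatrix during a time independent of $\eps$ and to check signs on the faces of a box in $\rr^3$. Errors that are a small multiple of $\eps$ are harmless, and no invariant manifold has to be differentiated.
\end{itemize}
The individual techniques are classical. The contraction is that of Lyapunov and Perron, and prescribing the time of passage near a saddle goes back to Shilnikov \cite{Shi67}. Propagating an open set of trajectories is the idea behind Arnold's obstruction argument, and topological crossing has replaced transversality before, for instance in \cite{GR03}. We also point out that \cite{GLS20,DZ24} cover much more general perturbations. Like \cite{DH11}, we use the fact that the invariant cylinder of the model is known explicitly. We obtain no estimate of the diffusion time.

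Section~\ref{sec:setup} presents the model and the main result, Theorem~\ref{teo:main}. Section~\ref{sec:proof} contains the proof, in four parts.

\section{Set up and main result}\label{sec:setup}

For either sign $\kappa=\pm1$, consider the Hamiltonian
\begin{equation}\label{eq:ham}
H_\eps(p,q,I,\vp,t)=\kappa\Big(\frac{p^2}{2}+\cos q-1\Big)+\frac{I^2}{2}+\eps\, g(\vp,t)\cos q ,
\end{equation}
where
\begin{equation}\label{eq:g}
g(\vp,t)=\sum_{k,l\ge0}a_{k,l}\cos(k\vp-lt-\sigma_{k,l}).
\end{equation}
The phases $\sigma_{k,l}$ are arbitrary. Given $0<\hat\alpha<\alpha$ and $1\le\beta<2$, we assume that, for some $0<\rho,r<1$,
\begin{equation}\label{eq:coef}
|a_{k,l}|\le\alpha\rho^kr^l\quad(k,l\ge0),\qquad
|a_{1,0}|\ge\hat\alpha\rho^\beta,\qquad |a_{0,1}|\ge\hat\alpha r^\beta ,
\end{equation}
and we put $\lambda=|a_{1,0}/a_{0,1}|$.

\begin{theorem}\label{teo:main}
There is $\mu^*=\mu^*(\lambda,\alpha,\hat\alpha,\beta)>0$ with the following property. Let $g$ satisfy \eqref{eq:g} and \eqref{eq:coef} with $\rho,r\le\mu^*$. Then for every $I^*>0$ there is $\eps^*>0$ such that, whenever $0<\eps<\eps^*$, Hamiltonian \eqref{eq:ham} has a trajectory with
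\[
I(0)\le-I^*,\qquad I(T)\ge I^*
\]
for some $T>0$.
\end{theorem}

\begin{rem}
Theorem 2.1 of \cite{DH11} assumes in addition that $|a_{k,l}|\ge\hat\alpha\rho^{\beta k}r^{\beta l}$ for all $k,l$, and that $\lambda\notin[1/1.6,\,1.6]$. Its conclusion is $I(0)\le I_-$ and $I(T)\ge I_+$ for any $-1/2<I_-<I_+\le I_+^*$. It follows from Theorem~\ref{teo:main} with $\rho^*=r^*=\mu^*$ and $I^*=\max(1/2,I_+^*)$. As in \cite{DH11}, the smallness required of $\rho$ and $r$ does not depend on the interval of actions.
\end{rem}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

In Part 1 we find, for each action, an angle at which an excursion along the separatrix should increase the action. In Part 2 we study the motion near the invariant cylinder $p=q=0$ and define its set of reachable points. Part 3 shows that one excursion does give a reachable point of higher action. Part 4 repeats this step, using the motion on the cylinder to readjust the angle.

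Apart from the contraction principle and basic facts on differential equations, we use two classical theorems.
\begin{itemize}
\item \emph{Poincar\'e recurrence.} If $F$ is an area preserving homeomorphism of a compact annulus, almost every point $x$ is recurrent: $F^n(x)\to x$ along some sequence $n\to+\infty$.
\item \emph{Poincar\'e--Miranda} \cite{Kulpa97}. Let $\Phi:\prod_{i=1}^3[a_i,b_i]\to\rr^3$ be continuous. Suppose that, for each $i$, $\Phi_i\le0$ where the $i$-th variable equals $a_i$, and $\Phi_i\ge0$ where it equals $b_i$. Then $\Phi$ has a zero.
\end{itemize}

\subsection{Part 1. The Melnikov potential}

The pendulum $\ddot q=\sin q$ has the separatrix $q_0(t)=4\arctan e^t$. Put
\[
m(t)=1-\cos q_0(t)=\frac{2}{\cosh^2t},\qquad
W(\omega)=\int_\rr m(t)\cos\omega t\,dt=\frac{2\pi\omega}{\sinh(\pi\omega/2)},
\]
with $W(0)=4$. As in \cite{DH11}, the \emph{Melnikov potential} is
\[
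\LL(I,\vp,s)=\int_\rr m(t)\,g(\vp+It,s+t)\,dt
=\sum_{k,l\ge0}a_{k,l}W(kI-l)\cos(k\vp-ls-\sigma_{k,l}),
\]
and we study it through its leading harmonics. It will appear in the form
\begin{equation}\label{eq:M}
M(I,\theta,s)=\LL(I,\theta+Is,s)=\int_\rr m(t-s)\,g(\theta+It,t)\,dt .
\end{equation}
The next proposition is all that we need to know about $g$, besides its smoothness.

\begin{prop}\label{prop:mel}
If $\mu^*(\lambda,\alpha,\hat\alpha,\beta)$ is small enough, then for every $I\in\rr$ there is a point $(\theta,s)$ at which
\[
\partial_\theta M>0,\qquad \partial_sM=0,\qquad \partial_s^2M<0 .
\]
\end{prop}

\begin{proof}
Let $D=I\partial_\vp+\partial_s$. We need a point $(\vp,s)$ where $\partial_\vp\LL>0$, $D\LL=0$ and $D^2\LL<0$. After a translation in $(\vp,s)$ we may suppose that $a_{1,0},a_{0,1}>0$ and $\sigma_{1,0}=\sigma_{0,1}=0$. Let $\mu=\max(\rho,r)\le1/10$. By \eqref{eq:coef},
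\[
\min(a_{1,0},a_{0,1})\ge\hat\alpha\min(\lambda,\lambda^{-1})\mu^\beta,
\qquad
\sum_{k+l\ge2}(1+k)e^{\pi l/2}|a_{k,l}|=\ocal(\mu^2).
\]
The function $W$ is even and positive, and $\omega W$ and $\omega^2W$ are bounded. Since $0<\coth u-1/u<1$ for $u>0$, we have $-\pi/2<W'/W<0$ on $(0,\infty)$. Hence
\[
W(kI-l)\le e^{\pi l/2}\,W(kI)\le e^{\pi l/2}\,W(I)\qquad(k\ge1).
\]
Differentiating the series term by term, we obtain
\begin{align*}
\partial_\vp\LL&=-a_{1,0}W(I)\big[\sin\vp+\ocal(\mu^{2-\beta})\big],\\
D\LL&=-a_{0,1}\big[\lambda IW(I)\sin\vp+W(1)\sin s+\ocal(\mu^{2-\beta})\big],\\
D^2\LL&=-a_{0,1}\big[\lambda I^2W(I)\cos\vp+W(1)\cos s+\ocal(\mu^{2-\beta})\big],
\end{align*}
with constants depending only on $\lambda,\alpha,\hat\alpha$. Fix $\vp\in(-\pi/2,0)$, depending only on $\lambda$, such that $|\lambda IW(I)\sin\vp|\le W(1)/2$ for all $I$. For small $\mu$ we have $\partial_\vp\LL>0$ and $D^2\LL<0$ on $|s|\le1$. Moreover $D\LL$ has opposite signs at $s=\pm1$, because $\sin1>1/2$, so it vanishes in between.
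\end{proof}

\subsection{Part 2. Dynamics near the cylinder (Reachable points)}

Let $J=I^*+1$, and let $\chi(I)$ be a smooth function with compact support, equal to $1$ for $|I|\le J+1$. In \eqref{eq:ham} we replace $g$ by $G=\chi(I)g(\vp,t)$. Writing $x=(I,\vp)$ and $X=(-\partial_\vp G,\partial_IG)$, the equations of motion become
\begin{equation}\label{eq:sys}
\ddot q=\big(1+\kappa\eps G(x,t)\big)\sin q,\qquad
\dot x=(0,I)+\eps X(x,t)\cos q .
\end{equation}
It is enough to find, for every small $\eps$, a solution of \eqref{eq:sys} with
\begin{equation}\label{eq:goal}
I(t_0)<-J,\qquad I(t_1)>J\qquad\text{for some }t_0<t_1 .
\end{equation}
Indeed, such a solution contains an arc going from $I=-J$ to $I=J$ within $|I|\le J$, which is a trajectory of \eqref{eq:ham}. Prolong this arc backwards with the flow of \eqref{eq:ham} until the time is a multiple of $2\pi$, and take that time as the origin. The prolongation changes $I$ by at most $2\pi\eps\max|\partial_\vp g|<1$, so we get the trajectory of Theorem~\ref{teo:main}.

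We regard the angles as real variables, write solutions as $z=(q,\dot q,x)$, and denote by $I(x)$ the action of $x$. Translations of $q$, $\vp$ or $t$ by $2\pi$ are symmetries of \eqref{eq:sys}. The energy of the pendulum, $P=\dot q^2/2+\cos q-1$, satisfies
\begin{equation}\label{eq:P}
\dot P=\kappa\eps\,G(x,t)\,\dot q\sin q .
\end{equation}

Solutions of the form $(0,0,y(t))$ are called \emph{inner}, and are denoted simply by $y$. They are the trajectories of the Hamiltonian $I^2/2+\eps G$. Thus the map $F:y(0)\mapsto y(2\pi)$ preserves area on the cylinder $\rr\times\tor$. Thanks to $\chi$, it also preserves every large annulus $|I|\le\mathrm{const}$. Therefore \emph{the recurrent points of $F$ are dense in the cylinder}.

To study the region $|q|\le1/4$, let $\hat q$ be the point of $[-1/4,1/4]$ nearest to $q$, and consider the auxiliary system
\begin{equation}\label{eq:aux}
\begin{aligned}
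\ddot q-q&=N_1(q,x,t):=\big(1+\kappa\eps G(x,t)\big)\sin\hat q-\hat q,\\
\dot x&=N_2(q,x,t):=(0,I)+\eps X(x,t)\cos\hat q .
\end{aligned}
\end{equation}
It coincides with \eqref{eq:sys} in that region. From now on we use the norm $|x|=|I|+|\vp|/32$. Since $1-\cos(1/4)\le1/32$, increments at a fixed time satisfy, everywhere,
\begin{equation}\label{eq:lip}
\begin{aligned}
|\Delta N_1|&\le\tfrac1{32}|\Delta q|+\ocal(\eps)\big(|\Delta q|+|\Delta x|\big),\\
|\Delta N_2|&\le\tfrac1{32}|\Delta x|+\ocal(\eps)\big(|\Delta q|+|\Delta x|\big).
\end{aligned}
\end{equation}
We take $\eps$ so small that both bounds are at most $\frac1{10}\max(|\Delta q|,|\Delta x|)$. The solutions of \eqref{eq:sys} and of \eqref{eq:aux} are defined for all time.

\begin{lemma}\label{lem:Z}
To every solution $\bar z=(\bar q,\dot{\bar q},\bar x)$ of \eqref{eq:aux} and all $\tau,\xi\in\rr$ one can associate two solutions $Z^\pm(\bar z,\tau,\xi)=(q,\dot q,x)$ of \eqref{eq:aux} such that $u=q-\bar q$ and $w=x-\bar x$ satisfy
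\[
u(\tau)=\xi,\qquad |\dot u(\tau)\pm\xi|\le|\xi|/2,
\]
and, for $\pm(t-\tau)\ge0$,
\[
|u(t)|,\,|\dot u(t)|\le2|\xi|e^{-|t-\tau|/2},\qquad |w(t)|\le C\eps|\xi|e^{-|t-\tau|/2}.
\]
The constant $C$ depends only on $G$. The values of these solutions at time $\tau$ depend continuously on $(\bar z(0),\tau,\xi)$, and the construction commutes with the translations of $\vp$ and $t$ by $2\pi$.
\end{lemma}

\begin{proof}
For the sign $+$, measure time from $\tau$, and put $h_i=N_i(\bar q+u,\bar x+w,\cdot)-N_i(\bar q,\bar x,\cdot)$. The equations $\ddot u-u=h_1$, $\dot w=h_2$ and $u(0)=\xi$ hold if, for $t\ge0$,
\begin{equation}\label{eq:int}
u(t)=\xi e^{-t}-\frac12\int_0^\infty\big(e^{-|t-s|}-e^{-t-s}\big)h_1(s)\,ds,
\qquad
w(t)=-\int_t^\infty h_2(s)\,ds .
\end{equation}
We work with continuous functions and the norm $\|u\|=\sup_{t\ge0}e^{t/2}|u(t)|$. Since $\int_\rr e^{-|t-s|}e^{-s/2}ds=\frac83e^{-t/2}$, both integral operators have norm at most $2$. So the right-hand sides of \eqref{eq:int} define a contraction of constant $1/5$ for the norm $\max(\|u\|,\|w\|)$. Its fixed point has norm at most $\frac54|\xi|$, whence $\|h_1\|\le|\xi|/8$. Differentiating the first equation, and using \eqref{eq:lip} in the second, we get
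\[
\|\dot u+\xi e^{-t}\|\le\tfrac83\|h_1\|\le\tfrac13|\xi|,\qquad
\|w\|\le2\|h_2\|\le\tfrac1{16}\|w\|+\ocal(\eps|\xi|).
\]
This gives all the estimates. We extend the solution to the remaining times by \eqref{eq:aux}.

By dominated convergence, the successive approximations starting from zero are jointly continuous in $t$ and the data. They converge uniformly for bounded $\xi$. Hence $w(0)$ and $\dot u(0)=-\xi-\int_0^\infty e^{-s}h_1(s)\,ds$ are continuous in the data. The translations leave \eqref{eq:int} unchanged. For the sign $-$, measure time backwards from $\tau$; this only changes the sign in front of $h_2$.
\end{proof}

If $y$ is inner and $|\xi|\le1/16$, then $Z^+(y,\tau,\xi)$ stays in $|q|\le1/8$ for $t\ge\tau$. For these times it solves \eqref{eq:sys}, and it is asymptotic to $y$. Its energy $P$ tends to zero, so \eqref{eq:P} gives
\begin{equation}\label{eq:Pstable}
P(\tau)=\ocal(\eps\xi^2).
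\end{equation}

Call a solution of \eqref{eq:sys} \emph{low} if $I(t)<-J$ for some $t\in\rr$. This is an open condition on its value at any given time, and it is preserved by the three translations. We say that the point $y(0)$ of an inner solution is \emph{reachable} if, for some $\tau\in\rr$ and $|\xi|\le1/16$, the solution $Z^+(y,\tau,\xi)$ coincides for $t\ge\tau$ with a low solution. Let $A_\eps$ be the set of reachable points. It is $2\pi$-periodic in $\vp$.

\begin{lemma}\label{lem:A}
The set $A_\eps$ is open, is invariant under $F$, and contains $\{I<-J\}$. If it contains a point with $I>J$, then some solution of \eqref{eq:sys} satisfies \eqref{eq:goal}.
\end{lemma}

\begin{proof}
Openness follows from the continuity in Lemma~\ref{lem:Z}, with $\tau$ and $\xi$ fixed. Invariance follows by translating $t$, and the inclusion by taking $\xi=0$. If the open set $A_\eps\cap\{I>J\}$ is not empty, it contains a recurrent point $y(0)$. A low solution asymptotic to $y$ then has $I>J$ at arbitrarily large times.
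\end{proof}

\subsection{Part 3. Outer dynamics (One excursion)}

The following proposition is the core of the proof. It takes the place of both the scattering map and the shadowing lemma.

\begin{prop}\label{prop:step}
For every $I_0\in[-J,J]$ there are a point $x_0=(I_0,\theta_0)$ and constants $\eta,c,K,\eps_0>0$ with the following property. If $0<\eps<\eps_0$, $x_-\in A_\eps$ and $|x_--x_0|<\eta$, then there is $x_+\in A_\eps$ with
\[
I(x_+)\ge I(x_-)+c\eps,\qquad |x_+-x_-|\le K\eps .
\]
\end{prop}

\begin{proof}
By Proposition~\ref{prop:mel} and continuity, we can choose $\theta_0$, $s_1<s_2$, $0<\eta<1$ and $c>0$ such that, for $|x-x_0|<\eta$,
\begin{equation}\label{eq:signs}
\partial_sM(x,s_1)\ge c,\qquad \partial_sM(x,s_2)\le-c,\qquad
\partial_\theta M(x,s)\ge4c\quad(s_1\le s\le s_2).
\end{equation}
Since $A_\eps$ is open and recurrent points are dense, it suffices to treat a recurrent $x_-=(\nu,\theta)$ and to obtain for it the gain $2c\eps$. Let $y$ be the inner solution with $y(0)=x_-$.

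We introduce a parameter $0<\delta\le1/32$ and define $R$ by $q_0(-R)=\delta$, so that $q_0(R)=2\pi-\delta$. Constants in $\ocal(\cdot)$ are independent of $\delta$, $\eps$, $x_-$ and $s\in[s_1,s_2]$. Those in $\ocal_\delta(\cdot)$ may depend on $\delta$, but not on the other three. The letter $\EE$ stands for any error of the form
\[
\EE=\ocal(\eps\delta)+\ocal_\delta(\eps^2).
\]
Only finitely many such errors will occur. Choosing first $\delta$ and then $\eps_0$ small, we make all their components smaller than $c\eps$ in absolute value.

\medskip
\noindent\emph{Step 1. Leaving the cylinder.}
We claim that there is a continuous family $z_s=(q_s,\dot q_s,x_s)$, $s\in[s_1,s_2]$, of low solutions, with energies $P_s$, such that at time $s-R$
\begin{equation}\label{eq:exit}
q_s=\delta+\ocal(\eps\delta),\qquad \dot q_s>0,\qquad P_s=\ocal(\eps\delta),\qquad x_s-y=\ocal(\eps\delta).
\end{equation}

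Let $\bar z=Z^+(y,\tau,\xi)$ be a solution showing that $x_-$ is reachable. Keeping $\eps$ and $\delta$ fixed, let $n\to\infty$ along a sequence for which $F^n(x_-)\to x_-$ on the cylinder. All the limits below are uniform in $s$. Put
\[
t_n=2\pi n+s-R,\qquad z=Z^-(\bar z,t_n,\delta).
\]
By Lemma~\ref{lem:Z}, applied to $\bar z$ and to $z$, the solution $z$ satisfies
\begin{equation}\label{eq:pass}
|q(t)|,\,|\dot q(t)|\le\tfrac18e^{-(t-\tau)/2}+2\delta e^{-(t_n-t)/2}\le\tfrac14
\qquad(\tau\le t\le t_n).
\end{equation}
Thus $z$ agrees on $[\tau,t_n]$ with a solution of \eqref{eq:sys}. That solution is low for large $n$, because $z(\tau)\to\bar z(\tau)$.

From \eqref{eq:pass} we have $P(t_n/2)\to0$ and $\int_{t_n/2}^{t_n}|q\dot q|\,dt\le4\delta^2+o(1)$. So \eqref{eq:P} and Lemma~\ref{lem:Z} give, at time $t_n$,
\[
q=\delta+o(1),\quad \dot q\ge\delta/2+o(1),\quad P=\ocal(\eps\delta)+o(1),\quad x=y(t_n)+\ocal(\eps\delta)+o(1).
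\]
By recurrence, $y(t_n)=y(s-R)+(0,2\pi j_n)+o(1)$, with integers $j_n$ independent of $s$. Fix $n$ so large that the solutions are low and all the terms $o(1)$ are smaller than $\eps\delta$. Translating $t$ by $2\pi n$ and $\vp$ by $2\pi j_n$ proves the claim. Note that $\tau$, $\xi$ and $n$ do not enter the constants in \eqref{eq:exit}.

\medskip
\noindent\emph{Step 2. Following the separatrix.}
Since $\dot q=\sqrt{2(P+1-\cos q)}$ when $\dot q>0$, \eqref{eq:exit} gives $\dot q_s(s-R)=\dot q_0(-R)+\ocal_\delta(\eps)$. By Gronwall's inequality, for $|t-s|\le R$,
\[
(q_s,\dot q_s)(t)=(q_0,\dot q_0)(t-s)+\ocal_\delta(\eps),
\]
and both $x_s(t)$ and $y(t)$ equal $(\nu,\theta+\nu t)+\ocal_\delta(\eps)$. We substitute this in \eqref{eq:P} and \eqref{eq:sys}. As $\chi(\nu)=1$, the result is
\begin{align*}
\kappa\dot P_s&=\eps\,\dot m(t-s)\,g(\theta+\nu t,t)+\ocal_\delta(\eps^2),\\
\frac{d}{dt}\big(I(x_s)-I(y)\big)&=\eps\,m(t-s)\,\partial_\vp g(\theta+\nu t,t)+\ocal_\delta(\eps^2).
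\end{align*}
The integrals of $m$ and $|\dot m|$ over $|t|\ge R$ are $\ocal(e^{-2R})=\ocal(\delta^2)$. Integrating from the initial values \eqref{eq:exit} and comparing with \eqref{eq:M}, we find that at time $s+R$
\begin{equation}\label{eq:entry}
\kappa P_s=-\eps\,\partial_sM(x_-,s)+\EE,\qquad
I(x_s)-I(y)=\eps\,\partial_\theta M(x_-,s)+\EE .
\end{equation}
At that time we also have $\dot q_s>0$ and $\xi_s:=q_s-2\pi\in[-2\delta,0)$, if $\eps_0$ is small.

\medskip
\noindent\emph{Step 3. Returning to the cylinder.}
For $v=(v_1,v_2)\in[-c\eps,c\eps]^2$, let $\tilde y$ be the inner solution with $\tilde y(s+R)=x_s(s+R)+v$, and let
\[
\tilde z=(\tilde q,\dot{\tilde q},\tilde x)=Z^+(\tilde y,s+R,\xi_s),
\]
with energy $\tilde P$. By Lemma~\ref{lem:Z} and \eqref{eq:Pstable}, at time $s+R$
\[
\tilde q=q_s-2\pi,\qquad \dot{\tilde q}>0,\qquad \tilde P=\ocal(\eps\delta),\qquad \tilde x=x_s+v+\ocal(\eps\delta).
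\]
On the box $[s_1,s_2]\times[-c\eps,c\eps]^2$ consider the continuous map
\[
\Phi(s,v)=\big(\kappa(P_s-\tilde P),\ \tilde x-x_s\big)\big|_{t=s+R}
=\big(-\eps\,\partial_sM(x_-,s),\ v_1,\ v_2\big)+\EE .
\]
By \eqref{eq:signs}, it satisfies the hypotheses of the Poincar\'e--Miranda theorem. Let $(s,v)$ be a zero. At time $s+R$ the solutions $z_s$ and $\tilde z$ have the same $x$, the same $q$ modulo $2\pi$ and the same energy. Both have $\dot q>0$, so they also have the same $\dot q$. Hence $\tilde z$ coincides for $t\ge s+R$ with a translate of the low solution $z_s$. As $|\xi_s|\le1/16$, this means that
\[
x_+:=\tilde y(0)\in A_\eps .
\]

Finally, $\tilde y-y=\ocal_\delta(\eps)$ at time $s+R$. By Gronwall's inequality the same holds at all times between $0$ and $s+R$. In particular $|x_+-x_-|\le K\eps$, where $K$ depends on the chosen $\delta$. At those times the derivative of $I(\tilde y)-I(y)$ is $\ocal_\delta(\eps^2)$, by \eqref{eq:sys}. So \eqref{eq:entry} and \eqref{eq:signs} yield
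\[
I(x_+)-I(x_-)=\eps\,\partial_\theta M(x_-,s)+v_1+\EE\ge4c\eps-c\eps-c\eps=2c\eps .\qedhere
\]
\end{proof}

\begin{rem}
The action $I_0$ may be resonant. During the long wait of Step 1 the inner solution may travel around a gap, but it comes back to its starting point, and only then do we leave the cylinder. As in \cite{GLS20}, this is why the large gaps need no analysis.
\end{rem}

\subsection{Part 4. Combination with the inner dynamics}

Say that an irrational number $\omega$ is \emph{attained} if there are points $x_\eps\in A_\eps$, defined for all small $\eps>0$, such that $I(x_\eps)\to\omega$ as $\eps\to0$. By Lemma~\ref{lem:A}, every irrational $\omega<-J$ is attained. Let $I_0\in[-J,+\infty]$ be the supremum of the attained numbers. We show that $I_0>J$.

Suppose that $I_0\le J$, and take $x_0,\eta,c,K$ from Proposition~\ref{prop:step}, with $K\ge c$. Choose an attained $\omega\le I_0$ and an irrational $\omega'>I_0$ such that
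\[
\frac Kc\,(\omega'-\omega)<\frac\eta4 .
\]

We first adjust the angle. Since $\omega$ is irrational, there is $N$ such that any $N$ consecutive points of an orbit of the rotation by $2\pi\omega$ are $\eta/8$-dense in the circle. For $0\le j<N$, the map $F^j$ converges uniformly to $(I,\vp)\mapsto(I,\vp+2\pi jI)$ as $\eps\to0$. Hence, for every small $\eps$, one of the points $F^j(x_\eps)$ lies within $\eta/2$ of $x_0$, after translating $\vp$ by a multiple of $2\pi$. This point belongs to $A_\eps$ and has action $\omega+o(1)$.

Starting from it, we apply Proposition~\ref{prop:step} repeatedly, as long as the action is below $\omega'$. Each step moves the point by at most $K/c$ times its gain in action. Thus, while the action is below $\omega'$, the distance to $x_0$ is at most
\[
\frac\eta2+\frac Kc\big(\omega'-\omega+o(1)\big)<\eta ,
\]
and the next step is allowed. Each step gains at least $c\eps$, so the process ends at a point of $A_\eps$ with action in $[\omega',\omega'+K\eps]$. Therefore $\omega'$ is attained, which contradicts $\omega'>I_0$.

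Consequently some $\omega>J$ is attained, and $A_\eps$ contains a point with $I>J$ for every sufficiently small $\eps$. Lemma~\ref{lem:A} provides a solution satisfying \eqref{eq:goal}, and Theorem~\ref{teo:main} is proved. \qed

\end{document}
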